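\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\Sq}{S_{\bf q}(V)}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

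\begin{document}

\title[Terminating deformations]
{Hochschild cocycles and \\ terminating deformations of skew group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16S80, 16E40, 16S35, 16R50, 53D55}

\begin{abstract}
Naidu and Witherspoon lifted constant Hochschild 2-cocycles on a skew group algebra $\Sq\rtimes G$ to deformations over $\CC[t]$. We treat arbitrary cocycles, for all ${\bf q}$ and $G$, and prove that a cocycle lifts over $\CC[t]$ as soon as it lifts formally. The same holds for every finitely generated prime algebra of Gelfand--Kirillov dimension at least two. If ${\bf q}$ is nondegenerate and $G$ acts faithfully, we prove that every formal deformation is equivalent to one that stops at first order. A cohomology class then lifts if and only if it contains an associative cocycle. In the commutative case, every polynomial Poisson bracket has a star product that is polynomial in $t$, but for a nonzero bracket the degree in $t$ cannot be bounded.
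\end{abstract}

\maketitle

\begin{section}{Introduction}

Let $V$ be a complex vector space with basis $v_1,\ldots,v_n$, where $n\geq1$. Choose nonzero scalars ${\bf q}=(q_{ij})$ with $q_{ii}=q_{ij}q_{ji}=1$, and let
$$
 \Sq=\CC\la v_1,\ldots,v_n\ra/(v_iv_j-q_{ij}v_jv_i)
$$
be the {\bf quantum symmetric algebra}. Let $G$ be a finite group acting on it by graded automorphisms. The deformations of $R=\Sq\rtimes G$ include symplectic reflection algebras, braided Cherednik algebras \cite{BB} and quantum Drinfeld Hecke algebras \cite{LS}. Each is given by an associative product
\begin{equation}\label{star}
  a*b=ab+\mu_1(a\ot b)\,t+\mu_2(a\ot b)\,t^2+\cdots \qquad (a,b\in R).
\end{equation}
In a {\bf formal deformation} this is a power series. In a {\bf deformation over $\CC[t]$} the sum is finite for each pair $a,b$, so that $t$ may be given any value. We call a deformation {\bf linear} if $\mu_i=0$ for all $i\geq2$.

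Naidu and Witherspoon \cite[Theorems 2.2 and 4.6]{NW} identified the quantum Drinfeld Hecke algebras with the deformations over $\CC[t]$ in which $\mu_i$ has degree $-2i$. When $G$ also acts on the quantum exterior algebra, they lifted every 2-cocycle $\mu_1$ of degree $-2$ to such a deformation. Halbout, Oudom and Tang \cite{HOT} studied degree $-1$ for ${\bf q}={\bf 1}$. In these cases the series terminates because each $\mu_i$ lowers degrees. For a general cocycle that mechanism is absent, and Hochschild cohomology \cite{G} controls only formal lifts. For ${\bf q}={\bf 1}$ and $G=1$ one meets the convergence problem for star products of polynomials. Barmeier and Schmitt \cite{BS} solved it for brackets that satisfy certain finiteness conditions.

In this paper we show that termination imposes no further obstruction.

\medskip
\noindent
{\bf Theorem \ref{thm:all}.} \textit{
Let ${\bf q}$ and $G$ be arbitrary. For every formal deformation of $\Sq\rtimes G$ and every $N$, there is a deformation over $\CC[t]$ with the same $\mu_1,\ldots,\mu_N$. In particular, a Hochschild 2-cocycle lifts over $\CC[t]$ if and only if it lifts formally.
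}
\medskip

We prove this for all finitely generated prime algebras of Gelfand--Kirillov dimension at least two (Theorem \ref{thm:approx}).

Call ${\bf q}$ {\bf nondegenerate} if $\beta=0$ is the only vector in $\Z^n$ with $\prod_j q_{ij}^{\beta_j}=1$ for all $i$. This holds for very general ${\bf q}$ when $n\geq2$. Our main result says that in this case all of the higher terms can be removed.

\medskip
\noindent
{\bf Theorem \ref{thm:generic}.} \textit{
Assume that ${\bf q}$ is nondegenerate and that $G$ acts faithfully. Then every formal deformation of $\Sq\rtimes G$ is equivalent to a linear one. A class in $\HH^2(\Sq\rtimes G)$ lifts to a deformation if and only if it contains a cocycle that is itself an associative product.
}
\medskip

Thus the infinite sequence of obstruction equations is replaced by the single equation $[\mu,\mu]=0$ on cocycles. Every formal deformation is, up to equivalence, encoded in one cocycle. Again the result is general: it holds for each algebra of countable dimension that has no generalized polynomial identity (Theorem \ref{thm:linear}). The commutative case behaves differently.

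\medskip
\noindent
{\bf Theorem \ref{thm:star}.} \textit{
Every Poisson bracket on $S(V)$ has a bidifferential star product in which $a*b$ is a polynomial in $t$ for all $a,b\in S(V)$. If a deformation of $S(V)$ has $\mu_i=0$ for all large $i$, then it is commutative.
}
\medskip

These theorems have two limitations. They reduce the lifting problem over $\CC[t]$ to the formal one, which we do not solve. Also, our equivalences do not respect the grading, and we do not claim that the resulting $\CC[t]$-algebras are finitely generated. Their fibers at $t\neq0$ are typically free algebras. So the results do not address Kontsevich's convergence conjecture for quadratic algebras \cite[Conjecture 1]{K2}, and they show that the degree condition in \cite[Theorem 2.2]{NW} is what ties the fibers to $R$.

Several of our tools have earlier sources. That generic elements generate a free object is familiar from group theory \cite{E}. Deformations of finite dimensional algebras are built from generators by saturation in \cite{BPS}. Linear deformations are the compatible products of \cite{OS}, and the idea of obtaining them by splitting a loop algebra into two subalgebras appears for Lie algebras in \cite{GS}. The Fedosov product of Cuntz and Quillen \cite{CQ} is a linear deformation with free fibers, although not of $R$ itself. The main new ingredient is the multiplicity estimate of Lemma \ref{lem:mult}, which lets us construct the splitting.

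Algebras are associative and unital over $\CC$, and PI stands for polynomial identity.

\vspace{0.1in}

\noindent {\bf Organization.} Section \ref{sec:forms} treats formal deformations that are not PI. Section \ref{sec:PI} reduces the PI case to that one and proves Theorem \ref{thm:approx}.

Section \ref{sec:gp} contains the multiplicity estimate. We use it in Section \ref{sec:linear} to prove Theorem \ref{thm:linear}.

In Sections \ref{sec:quantum} and \ref{sec:comm} we apply these results to quantum and to ordinary symmetric algebras.

\end{section}

\begin{section}{Formal deformations and deformations over $\CC[t]$}\label{sec:forms}

We write $\hR$ for $R[[t]]$ with a product (\ref{star}), and we assume that $1$ remains the identity. An {\bf equivalence} is a $\CC[[t]]$-linear map $T=1+tT_1+t^2T_2+\cdots$ with $T_k\in\End_\CC(R)$ and $T(1)=1$. It carries $*$ to the product $T^{-1}(Ta*Tb)$.

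A {\bf polynomial form} of $\hR$ is a $\CC[t]$-subalgebra $B\subset\hR$ that has a $\CC[t]$-basis containing $1$, and for which $B/tB\to R$ is bijective. Then $B/t^kB=\hR/t^k\hR$ for all $k$. Call a subspace $\mathcal D\subset\End_\CC(R)$ {\bf dense} if every linear map from a finite dimensional subspace of $R$ to $R$ extends to a member of $\mathcal D$.

\begin{lemma}\label{lem:basis}
Let $R$ have countably infinite dimension, let $B$ be a polynomial form of $\hR$, let $\mathcal D$ be dense, and let $N\geq1$. There is an equivalence $T=1+\sum_{k\geq N}t^kT_k$, with all $T_k\in\mathcal D$, such that $T(R[t])=B$. It carries $\hR$ to a deformation over $\CC[t]$ that agrees with $\hR$ modulo $t^N$.
\end{lemma}

\begin{proof}
At stage $k\geq N$ we will have $T^{(k)}=1+\sum_{N\leq i<k}t^iT_i$, a finite dimensional subspace $U\subset R$, and a linear map $\tau:U\to B$. We require that $\tau\equiv T^{(k)}$ modulo $t^k$ on $U$, and that $B'=\CC[t]\tau(U)$ be a direct summand of $B$. Start with $U=\CC$ and $\tau(1)=1$.

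Given $b\in B\setminus B'$, we enlarge $(U,\tau)$ so that the new $B'$ contains $b$. After saturating the line spanned by $b$ in $B/B'$, we may assume that $B'\oplus\CC[t]b$ is a direct summand. After subtracting an element of $B'$, we may write
$$
 b\equiv\sum_{j=1}^m p_j\,T^{(k)}(r_j)\pmod{t^k},
$$
with $p_j\in\CC[t]$ and with $r_1,\ldots,r_m\in R$ independent modulo $U$. By including one more $r_j$ we arrange that $p_m=t^k$. Some $p_j(0)$ is nonzero, so $(p_1,\ldots,p_m)$ is the first row of a matrix $(p_{ij})\in\GL_m(\CC[t])$.

Put $b_1=b$, and for $i\geq2$ choose $b_i\in B$ congruent to $\sum_jp_{ij}T^{(k)}(r_j)$ modulo $t^k$. Fix a basis of $B$, and choose distinct members $e_2,\ldots,e_m$ of it that do not occur in $\tau(U)$ or in any $b_i$. Replace $b_i$ by $b_i+t^ke_i$ for $i\geq2$. Now a basis of $\tau(U)$, together with $b_1,\ldots,b_m$, is independent modulo $t-\lambda$ for each $\lambda\in\CC$. For $\lambda\neq0$ this is due to the $e_i$, and for $\lambda=0$ to the invertibility of $(p_{ij}(0))$. Hence these elements span a direct summand. Adjoin the $r_j$ to $U$, and define $\tau(r_j)$ by the equations $\sum_jp_{ij}\tau(r_j)=b_i$.

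Finally choose $T_k\in\mathcal D$ to agree on the new $U$ with the coefficient of $t^k$ in $\tau$. Let $b$ run through a basis of $B$ as $k$ increases, leaving $U$ unchanged when $b\in B'$. Then the spaces $U$ exhaust $R$, we have $T=\tau$ on $R$, and $T(R[t])=B$.
\end{proof}

For elements $f_1,\ldots,f_m$ of an algebra $S$, consider the Capelli expression
\begin{equation}\label{capelli}
 \sum_{\sigma\in S_m}\sgn(\sigma)\,f_{\sigma(1)}y_1f_{\sigma(2)}y_2\cdots y_{m-1}f_{\sigma(m)}
\end{equation}
in the free product of $S$ and $\CC\la y_1,\ldots,y_{m-1}\ra$. It is nonzero exactly when the $f_i$ are linearly independent.

\begin{theorem}\label{thm:nonPI}
Let $R$ be finitely generated and let $\hR$ be a formal deformation that is not PI. Then $\hR$ has a polynomial form $B$ for which $B[t^{-1}]$ is a free algebra over $\CC[t^{\pm1}]$. In particular, $\hR$ is equivalent to a deformation over $\CC[t]$.
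\end{theorem}

\begin{proof}
Let $r_1,\ldots,r_m$ generate $R$, and give $\Omega=\prod_i(r_i+t\hR)$ its complete $t$-adic metric. Let $\Omega_l$ be the set of $x\in\Omega$ for which the words of length at most $l$ in $x_1,\ldots,x_m$ are independent over $\CC[[t]]$. In coordinates with respect to a basis of $R$, independence means that some maximal minor is nonzero. So $\Omega_l$ is open.

The expression (\ref{capelli}) formed from these words is a nonzero element of a free algebra, so it is not an identity of $\hR$. Hence some minor is nonzero at some $a\in\hR^m$. For $x\in\Omega$, the value of that minor at $x+\lambda(a-x)$ is a nonzero polynomial in $\lambda\in\CC[[t]]$. It is therefore nonzero at $\lambda=t^j$ for all large $j$. So $\Omega_l$ is dense, and Baire's theorem gives a point $x\in\bigcap_l\Omega_l$.

Let $F\subset\hR[t^{-1}]$ be the free $\CC[t^{\pm1}]$-algebra generated by the $x_i$, and let $F_l$ be the span of the words of length at most $l$. Put $B=F\cap\hR$ and $B_l=F_l\cap\hR$. By Cramer's rule, the coefficients of elements of $B_l$ have bounded pole order at $t=0$. So $B_l$ is a finitely generated $\CC[t]$-module. Each $B_l/B_{l-1}$ is torsion free, hence free, and $B_0=\CC[t]$. Thus $B$ has a basis containing $1$. Also $B\cap t\hR=tB$, and $B$ maps onto $R$. Now apply Lemma \ref{lem:basis}, noting that $R$ is infinite dimensional because $\hR$ is not PI.
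\end{proof}

\begin{example}
Some hypothesis is needed in Theorem \ref{thm:nonPI}. Deform the algebra $\CC\la x,y\ra/(x^2,y^2,xy-2yx)$ by replacing $2$ with $q=2e^t$. Let $J$ be the radical of the generic fiber. Multiplication is a bilinear form on $J/J^2$, and its matrix $M$ has $\tr(M^{-1}M^{\mathsf T})=q+q^{-1}$. A polynomial form would force this number to lie in $\CC(t)$.
\end{example}

\end{section}

\begin{section}{Deformations with a polynomial identity}\label{sec:PI}

We use three facts about PI rings.
\begin{enumerate}
\item[(a)] In a prime PI ring every nonzero ideal meets the center nontrivially, and inverting the nonzero central elements gives a central simple algebra \cite[\S13.6]{MR}.
\item[(b)] A prime PI ring shares a nonzero ideal with the ring obtained by adjoining the reduced traces of its elements \cite[\S13.9]{MR}.
\item[(c)] The algebra generated by finitely many generic $d\times d$ matrices and all traces of words in them is a finite module over the algebra generated by the traces. The latter is finitely generated \cite{P}.
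\end{enumerate}

\begin{lemma}\label{lem:comm}
If a formal deformation $\hR$ of a commutative domain $R$ is PI, then it is commutative.
\end{lemma}

\begin{proof}
Suppose not, and take $m$ maximal with $[\hR,\hR]\subset t^m\hR$. Choose $a$ such that $\delta=t^{-m}[a,-]$ induces a nonzero derivation $\bar\delta$ of $R$. As $\hR$ is a domain, (a) gives a relation $\sum c_i\delta^i=0$ with central $c_i$, not all zero. After dividing by a power of $t$, we obtain $\sum_{i\leq k}\bar c_i\bar\delta^{\,i}=0$ on $R$ with $\bar c_k\neq0$. Take the $k$-fold commutator with multiplication by $x\in R$. This gives $k!\,\bar c_k\,\bar\delta(x)^k=0$ for all $x$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $R$ be a finitely generated prime algebra with $\GKdim R\geq2$. For every formal deformation $\hR$ and every $N\geq1$, there is a formal deformation that agrees with $\hR$ modulo $t^N$ and is not PI.
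\end{lemma}

\begin{proof}
We may assume that $\hR$ is PI. It is prime since $R$ is. Let $Q$ be its central simple quotient ring, of degree $d$ over its center $\mK$.

\smallskip
{\em Step 1: an overring that is finite over its center.}
By (a) and (b) there is a nonzero central $c\in\hR$ such that the trace ring of $\hR$ lies in $c^{-1}\hR$. Lift a finite generating set of $R$ to $\hR$, and send generic $d\times d$ matrices to these lifts. With $\mathbb S\subset\mathbb T$ the two algebras in (c), we obtain a homomorphism $\mathbb T\to Q$ with image in $c^{-1}\hR$. The module $c^{-1}\hR$ is $t$-adically complete, so the map extends to $\mathbb T[[t]]$. The extension is multiplicative because $c^{-2}\hR$ is separated. Its image $\mA$ is a ring with
$$
 \hR\subset\mA\subset c^{-1}\hR,
$$
and $\mA$ is finite over the image $\mathcal S\subset\mK$ of $\mathbb S[[t]]$. The domain $\mathcal S$ is $t$-adically complete, and $\mathcal S/t\mathcal S$ is finitely generated. Lifting a Noether normalization of $\mathcal S/t\mathcal S$, we find a subring $P=\CC[z_1,\ldots,z_m][[t]]$ of $\mathcal S$ over which $\mA$ is finite. Then $Q=\mA\ot_P\Frac P$. In particular some nonzero $h\in P$ lies in $c\mA$, and so $h\mA\subset\hR$.

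We claim that $m\geq2$. Write $c=t^kc_0$ with $c_0\in\hR\setminus t\hR$. If $a\in\hR\cap t^{k+1}\mA$, then $c_0a\in t\hR$. Nonzero central elements of $R$ are regular, so $a\in t\hR$. Thus $R$ is a quotient of a subalgebra of $\mA/t^{k+1}\mA$, and $\GKdim R\leq m$.

\smallskip
{\em Step 2: two derivations.}
The derivations $\partial_i=\partial/\partial z_i$, $i=1,2$, extend uniquely to each finite extension of $\Frac P$, and the extensions commute. For some $r$, the algebra $M_r(Q)$ is a matrix algebra over a crossed product $\bigoplus_{\sigma\in\Gamma}Lu_\sigma$, where $L/\mK$ is Galois with group $\Gamma$. Let $\gamma$ be its cocycle, and put $b_\sigma=\prod_\tau\gamma(\sigma,\tau)$. Then $\gamma(\sigma,\tau)^{|\Gamma|}=b_\sigma\,\sigma(b_\tau)\,b_{\sigma\tau}^{-1}$. Hence the formula
$$
 \partial_i(u_\sigma)=\frac{\partial_i(b_\sigma)}{|\Gamma|\,b_\sigma}\,u_\sigma
$$
extends $\partial_1,\partial_2$ to commuting derivations of $M_r(Q)$.

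Put $\mM=M_r(\mA)$, a finite $P$-module. Choose a nonzero $H\in hP$ such that the derivations $D_i=H\partial_i$ map $\mM$ into $h\mM$. They satisfy
\begin{equation}\label{bracket}
 [D_1,D_2]=\partial_1(H)D_2-\partial_2(H)D_1 .
\end{equation}

\smallskip
{\em Step 3: a new product.}
This is a simple case of twisting by a Lie algebroid \cite{X}. Write $D^\alpha=D_1^{\alpha_1}D_2^{\alpha_2}$. Let $C^k$ be the free $P$-module on the symbols $D^{\alpha^1}\ot\cdots\ot D^{\alpha^k}$ with all $\alpha^i\neq0$. Its elements define Hochschild $k$-cochains on $\mM$ and on $P$, and they are determined by their values on $P$. The Leibniz rule and (\ref{bracket}) express differentials and compositions of such cochains in the same form, by formulas that are the same for $P$ and for $\mM$.

The complex $C^\bullet$ is the tensor product of $P$ with the reduced cobar complex of a polynomial coalgebra in two variables. So $H^3(C^\bullet)=P\ot\bigwedge^3\CC^2=0$. Therefore the cocycle $\nu_1=D_1\ot D_2$ extends, order by order, to an associative product $ab+\sum_j\epsilon^j\nu_j(a\ot b)$ with $\nu_j\in C^2$. Setting $\epsilon=t^N$, we obtain an associative product $\star$ on $\mM$ with
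$$
 a\star b-ab\in t^Nh\mM\subset t^NM_r(\hR).
$$
So $(M_r(\hR),\star)$ is a formal deformation of $M_r(R)$ that agrees with $M_r(\hR)$ modulo $t^N$. Lift its matrix units from the quotient by $t^N$. This identifies it with $M_r(\hR')$ for a formal deformation $\hR'$ of $R$ that agrees with $\hR$ modulo $t^N$.

It remains to see that $(M_r(\hR),\star)$ is not PI. The algebra $(P,\star)$ is a formal deformation of $\CC[z_1,\ldots,z_m]$, and
$$
 z_1\star z_2-z_2\star z_1\in t^NH^2(1+tP).
$$
By Lemma \ref{lem:comm} it is not PI. Its ideal $hP$ lies in $M_r(\hR)$. If $\CC+hP$ were PI, then by (a) some nonzero $c'\in hP$ would commute with $hP$. It would then be central in the domain $(P,\star)$. A multilinear identity of $hP$, applied to elements $c'\star a_i$, would give an identity of $(P,\star)$. This is impossible.
\end{proof}

Combining Theorem \ref{thm:nonPI} with Lemmas \ref{lem:basis} and \ref{lem:perturb}, we obtain:

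\begin{theorem}\label{thm:approx}
Let $R$ be a finitely generated algebra with a direct factor that is prime of Gelfand--Kirillov dimension at least two. For every formal deformation of $R$ and every $N$, there is a deformation over $\CC[t]$ with the same $\mu_1,\ldots,\mu_N$.
\end{theorem}

\begin{proof}
Central idempotents of $R$ lift to central idempotents of $\hR$, so $\hR$ is a product of deformations of the factors. Apply Lemma \ref{lem:perturb} to the prime factor. We get a formal deformation of $R$ that is not PI and agrees with $\hR$ modulo $t^{N+1}$. It has a polynomial form by Theorem \ref{thm:nonPI}, and Lemma \ref{lem:basis} finishes the proof.
\end{proof}

\end{section}

\begin{section}{Generalized polynomials}\label{sec:gp}

For an algebra $S$, let $S\la\xi_1,\ldots,\xi_k\ra$ be the free product of $S$ and $\CC\la\xi_1,\ldots,\xi_k\ra$. Its elements are {\bf generalized polynomials}. We say that $S$ has {\bf no generalized identity} if every nonzero generalized polynomial takes a nonzero value on $S$.

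\begin{lemma}\label{lem:inj}
Suppose that $R$ has no generalized identity, and let $\mV\subset R\la\xi_1,\ldots,\xi_k\ra$ be a finite dimensional subspace. There is $z\in R$ such that the substitution $\xi_1=z$ is injective on $\mV$.
\end{lemma}

\begin{proof}
Form (\ref{capelli}) from a basis of $\mV$, and choose values in $R$ for all of the variables that make it nonzero. The values of the basis elements are then independent. Let $z$ be the value given to $\xi_1$.
\end{proof}

Now let $S$ be any algebra and let $F=S\la\xi\ra$. It is graded by the degree in $\xi$, with $S^{\ot(e+1)}$ in degree $e$. Define the derivation $\partial:F\to F\ot F$ by
$$
 \partial(a_0\xi a_1\cdots\xi a_e)=\sum_{j=1}^e a_0\xi\cdots\xi a_{j-1}\ot a_j\xi\cdots\xi a_e .
$$
For $z\in S$, let $J$ be the ideal generated by $\xi-z$. For $f\neq0$, let $\ord_zf$ be the largest $i$ with $f\in J^i$. The automorphism $\xi\mapsto\xi+z$ commutes with $\partial$ and preserves degrees of polynomials. Hence
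\begin{equation}\label{ordfacts}
 \ord_zf\leq\deg f,\qquad \partial(J^i)\subset\sum_{a+b=i-1}J^a\ot J^b\quad(i\geq1).
\end{equation}

The next lemma turns a finite condition on $z$ into a bound that holds in all degrees.

\begin{lemma}\label{lem:mult}
Let $\mV_0\subset\mV_1\subset\cdots$ be subspaces of $F$ such that
\begin{equation}\label{coprod}
 \partial(\mV_l)\subset\sum_{a+b<l}\mV_a\ot\mV_b\qquad\text{for all } l.
\end{equation}
Let $m\geq2$, and suppose that the substitution $\xi=z$ is injective on $\mV_{m^2}$. Then $\ord_zf\leq l/m$ for all $l$ and all nonzero $f\in\mV_l$.
\end{lemma}

\begin{proof}
By (\ref{coprod}) and induction, elements of $\mV_l$ have degree at most $l$.

We prove the bound by induction on $l$. If $l\leq m^2$, then $\ord_zf=0$. So let $l>m^2$. By (\ref{ordfacts}) we may assume that $e=\deg f$ is at least $m$. The component of $\partial f$ of bidegree $(m-1,e-m)$ is nonzero. So there is a linear functional $\nu$ on $F$, supported in degree $e-m$, such that $h=(1\ot\nu)\partial f$ has degree exactly $m-1$.

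We claim that
$$
 h\notin J+\mV_{m-2}\qquad\text{or}\qquad h\notin J^m+\mV_{m^2}.
$$
Otherwise $h-h'\in J$ and $h-h''\in J^m$ for some $h'\in\mV_{m-2}$ and $h''\in\mV_{m^2}$. Then $h'-h''\in J\cap\mV_{m^2}=0$. Thus $h-h'$ lies in $J^m$ and has degree exactly $m-1$, contrary to (\ref{ordfacts}).

Hence for $(c,a)=(1,m-2)$ or for $(c,a)=(m,m^2)$, there is a functional $\lambda$ that vanishes on $J^c+\mV_a$ and has $\lambda(h)\neq0$. Put $f'=(\lambda\ot1)\partial f$. It is nonzero because $\nu(f')=\lambda(h)$. By (\ref{coprod}) it lies in $\mV_{l-a-2}$, and by (\ref{ordfacts}) we have $\ord_zf'\geq\ord_zf-c$. In both cases $a+2\geq cm$, so induction gives
$$
 \ord_zf\leq c+\frac{l-a-2}{m}\leq\frac lm. \qedhere
$$
\end{proof}

\end{section}

\begin{section}{Linear deformations}\label{sec:linear}

In this section $R$ has countable dimension and no generalized identity, and $\hR$ is a formal deformation of $R$. We will construct a nonunital subalgebra $L$, stable under multiplication by $t^{-1}$, that is complementary to $\hR$ in $\hR[t^{-1}]$. We choose its generators one Taylor coefficient at a time. Free variables stand in for the coefficients not yet chosen.

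For a finite set $Y$, let $F=R\la\xi_y\mid y\in Y\ra$. Let $\hF$ be $F[[t]]$, with adjacent coefficients from $R$ multiplied by $*$. This is a formal deformation of $F$, and substituting elements of $\hF$ for the $\xi_y$ defines endomorphisms of $\hF$. A nonzero element $t^{-p}(f_0+tf_1+\cdots)$ of $F((t))$ or of $F^{\ot k}((t))$, with $f_0\neq0$, has {\bf pole order} $p$ and {\bf leading coefficient} $f_0$.

A {\bf seed} consists of a finite set $Y$, elements $w_y\in t^{-1}\hR$, and integers $N_y\geq0$. It defines a homomorphism
$$
 \psi:\Lambda=\CC[s]\la Y\ra\to\hF[t^{-1}],\qquad s\mapsto t^{-1},\quad y\mapsto w_y+t^{N_y}\xi_y .
$$
Comparing terms of highest degree in the $\xi_y$ shows that $\psi$ is injective, as is its extension to $\CC((t))\la Y\ra$. For nonzero $u\in\Lambda$, let $p(u)$ be the pole order of $\psi(u)$, and let $\ell(u)$ be the greatest length of a word occurring in $u$. The seed is {\bf admissible} if there is $C\geq1$ with
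$$
 \ell(u)\leq C\,p(u)\qquad\text{for all nonzero } u\in\Lambda .
$$
The empty seed is admissible. Every admissible seed satisfies
\begin{equation}\label{pos}
 p(u)\geq1\qquad\text{for all } u\in\Lambda\setminus\CC .
\end{equation}
Let $E_m\subset F$ be the space of coefficients of $t^{-m}$ in those $\psi(u)$ that have pole order at most $m$. Multiplication by $s$ shows that $E_m\subset E_{m+1}$. In particular $1\in E_1$.

\begin{lemma}\label{lem:adapted}
If a seed satisfies (\ref{pos}), then $\Lambda$ has a $\CC[s]$-basis $\{e_\alpha\}$, containing $1$, such that the leading coefficients of the $\psi(e_\alpha)$ are linearly independent.
\end{lemma}

\begin{proof}
We have $E_{-1}=0$ and $E_0=\CC$. For each $m\geq0$, lift a basis of a complement of $E_{m-1}$ in $E_m$ to elements of pole order $m$, taking $1$ for $m=0$. These elements are independent over $\CC[s]$. They span $\Lambda$ by induction on the pole order.
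\end{proof}

We call such a basis {\bf adapted}. Take tensor powers of $\Lambda$ over $\CC[s]$. The pole order of the image of an element of $\Lambda^{\ot k}$ is then the maximum of $i+\sum_jp(e_{\alpha_j})$ over its monomials $s^ie_{\alpha_1}\ot\cdots\ot e_{\alpha_k}$.

There are two ways to extend an admissible seed. The first adds a generator.

\begin{lemma}\label{lem:adjoin}
Given an admissible seed and $r\in R\setminus E_1$, adjoin a letter $x$ with $w_x=t^{-1}r$ and $N_x=0$. The new seed is admissible.
\end{lemma}

\begin{proof}
Write $\Lambda'$ for the new algebra, so that $\psi(x)=t^{-1}r+\xi$ for a new variable $\xi$. Fix an adapted basis $\{e_\alpha\}$ of $\Lambda$. The monomials
$$
 s^ie_{\alpha_0}xe_{\alpha_1}\cdots xe_{\alpha_k}
$$
form a $\CC$-basis of $\Lambda'$. Give this monomial the {\bf weight} $i+k+\sum_jp(e_{\alpha_j})$, and let $\omega(u)$ be the greatest weight occurring in $u$. Then $\ell(u)\leq C\omega(u)$. In the image of a monomial of weight $\omega$, the component of degree $j$ in $\xi$ has pole order at most $\omega-j$. For $j=k$ equality holds, and distinct monomials with the same $\omega$ and $k$ give independent leading coefficients.

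We first prove (\ref{pos}) for $\Lambda'$. Suppose that $u\neq0$ and $p(u)\leq0$. Write $u=u_0+\cdots+u_k$ according to the degree in $x$, with $u_k\neq0$. The component of $\psi(u)$ of degree $k$ in $\xi$ has no pole, so $u_k=cx^k$ with $c\in\CC^\times$. Suppose that $k\geq1$, and regard $u_{k-1}$ as an element of $\Lambda^{\ot k}$. The component of degree $k-1$ is
$$
 \psi^{\ot k}(u_{k-1})+ct^{-1}\sum_{j=1}^k1^{\ot(j-1)}\ot r\ot1^{\ot(k-j)},
$$
and it too has no pole. Thus $\psi^{\ot k}(u_{k-1})$ has pole order at most $1$, and the displayed sum lies in $E_1^{\ot k}$. Reducing the first tensor factor modulo $E_1$ gives $r\in E_1$, a contradiction. Hence $u\in\CC$.

It now suffices to prove that $\omega(u)\leq4p-1$ whenever $p=p(u)\geq1$. We use induction on $p$. Let $\partial_x:\Lambda'\to\Lambda'\ot_{\CC[s]}\Lambda'$ cut each monomial at each occurrence of $x$, as in Section \ref{sec:gp}. Under $\psi$ it corresponds to the derivation $\partial$ for the variable $\xi$, which does not raise pole orders. By Lemma \ref{lem:adapted} there is an adapted basis $\{e'_\beta\}$ of $\Lambda'$. So $\partial_xu$ is a linear combination of terms
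$$
 s^ie'_\beta\ot e'_\gamma\qquad\text{with } i+p(e'_\beta)+p(e'_\gamma)\leq p .
$$
Suppose that a monomial $s^jMxM'$ with $M\neq1$ and $M'\neq1$ occurs in $u$. Then $s^jM\ot M'$ occurs in $\partial_xu$, and hence in one of the above terms with $e'_\beta\neq1$ and $e'_\gamma\neq1$. These two elements have pole orders between $1$ and $p-1$. By induction, $s^jMxM'$ has weight at most
$$
 i+(4p(e'_\beta)-1)+(4p(e'_\gamma)-1)+1\leq4p-1 .
$$
In particular this bounds the weight of each monomial of $u$ that contains $x$ at least three times.

Suppose that $\omega=\omega(u)\geq4p$. Let $k$ be the greatest degree in $x$ of a monomial of weight $\omega$ in $u$. Then $k\leq2$. The component of $\psi(u)$ of degree $k$ in $\xi$ has pole order exactly $\omega-k$, because monomials of higher degree in $x$ have smaller weight. But $\omega-k\geq4p-2>p$, a contradiction.
\end{proof}

The second extension fixes one more Taylor coefficient of a generator.

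\begin{lemma}\label{lem:refine}
Given an admissible seed, $y\in Y$ and $l_0\geq0$, there is $z\in R$ with the following properties.
\begin{enumerate}
\item[(i)] Replacing $(w_y,N_y)$ by $(w_y+t^{N_y}z,\,N_y+1)$ gives an admissible seed.
\item[(ii)] If $u\neq0$ and $\ell(u)\leq l_0$, then $p(u)$ is unchanged, and the new leading coefficient is the old one with $z$ substituted for $\xi_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=S\la\xi\ra$, where $\xi=\xi_y$ and $S$ contains the other variables. Let $\Psi_l\subset F((t))$ be the $\CC((t))$-span of the images of the words of length at most $l$. Let $\mV_l\subset F$ consist of $0$ and the leading coefficients of elements of $\Psi_l$. Each $\Psi_l\cap\hF$ is a free $\CC[[t]]$-module of finite rank, and a direct summand of the next one. So there are elements $b_i\in\hF$ with independent reductions $\bar b_i\in F$, and integers $l_i$, such that the $b_i$ with $l_i\leq l$ form a basis of $\Psi_l$. Their reductions form a basis of $\mV_l$.

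Since $\partial\psi(y)=t^{N_y}(1\ot1)$, the image under $\partial$ of an element of $\Psi_l\cap\hF$ is a $\CC((t))$-linear combination of the $b_i\ot b_j$ with $l_i+l_j<l$. This image has no pole, and the $\bar b_i\ot\bar b_j$ are independent. So the coefficients lie in $\CC[[t]]$. Reducing modulo $t$ gives (\ref{coprod}).

Choose an integer $m\geq\max(2C,l_0)$. By Lemma \ref{lem:inj} there is $z\in R$ such that the substitution $\xi=z$ is injective on $\mV_{m^2}$. The new map $\psi'$ is $\psi$ followed by $\xi\mapsto z+t\xi$. This gives (ii).

Now let $u\neq0$ be arbitrary, let $f\in\mV_{\ell(u)}$ be the leading coefficient of $\psi(u)$, and put $i=\ord_zf$. After the substitution $\xi\mapsto z+\xi$, the component of $\psi(u)$ of degree $i$ in $\xi$ has pole order $p(u)$. The substitution $\xi\mapsto t\xi$ multiplies that component by $t^i$. By Lemma \ref{lem:mult}, the pole order of $\psi'(u)$ is therefore at least
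$$
 p(u)-i\geq\frac{\ell(u)}{C}-\frac{\ell(u)}{m}\geq\frac{\ell(u)}{2C}.
$$
This proves (i).
\end{proof}

\begin{theorem}\label{thm:linear}
Let $R$ be an algebra of countable dimension with no generalized identity. Then every formal deformation of $R$ is equivalent to a linear one.
\end{theorem}

\begin{proof}
Let $r_1,r_2,\ldots$ be a basis of $R$, and begin with the empty seed. At stage $j$, if $r_j\notin E_1$, apply Lemma \ref{lem:adjoin} to $r_j$. Then apply Lemma \ref{lem:refine}, with $l_0=j$, once to each letter present. At the end of stage $j$ the seed is admissible and has two further properties:
\begin{enumerate}
\item[(1)] Some $u$ has $\psi(u)\equiv t^{-1}r_j$ modulo $\hF$.
\item[(2)] If $u\neq0$ and $\ell(u)\leq j$, then the leading coefficient of $\psi(u)$ lies in $R$.
\end{enumerate}

Let $Y_\infty$ be the set of all letters ever introduced. For each of them $N_y$ tends to infinity, and $w_y$ converges to some $w_y^\infty\in t^{-1}\hR$. Define
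$$
 \psi_\infty:\CC[s]\la Y_\infty\ra\to\hR[t^{-1}],\qquad s\mapsto t^{-1},\quad y\mapsto w_y^\infty .
$$
On the algebra $\Lambda$ of any stage, $\psi_\infty$ is $\psi$ followed by a substitution of elements of $\hR$ for the $\xi_y$. Such a substitution preserves the congruence in (1). It also preserves pole orders when the leading coefficient lies in $R$. By (2) and (\ref{pos}), it follows that $\psi_\infty(u)\notin\hR$ for every $u\notin\CC$.

Let $L$ be the image under $\psi_\infty$ of the ideal generated by $s$ and $Y_\infty$. Then
$$
 L*L\subset L,\qquad t^{-1}L\subset L,\qquad L\cap\hR=0 .
$$
Put $W=tL\cap\hR$, which contains $1$. Reduction $W\to R$ is injective because $L\cap\hR=0$. It is surjective by (1), since we may subtract the constant term from $u$. Let $T:R\to W$ be its inverse.

For $a,b\in R$, both $T(a)*T(b)$ and $T(ab)$ lie in $t^2L$, and they are congruent modulo $t$. Hence
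$$
 t^{-1}\bigl(T(a)*T(b)-T(ab)\bigr)\in tL\cap\hR=W .
$$
This element is $T(\mu(a\ot b))$ for a linear map $\mu:R\ot R\to R$. The $\CC[[t]]$-linear extension of $T$ is an equivalence, and it carries $*$ to the product $ab+\mu(a\ot b)t$.
\end{proof}

\begin{corollary}\label{cor:goldie}
Let $R$ be a prime noetherian algebra of countably infinite dimension whose Goldie quotient ring has center $\CC$. Then every formal deformation of $R$ is equivalent to a linear one.
\end{corollary}

\begin{proof}
The extended centroid of $R$ embeds in the center of the Goldie quotient ring, so it is $\CC$. Suppose that $R$ has a generalized identity. By Martindale's theorem \cite{M}, it then has a minimal right ideal $eR$ with $eRe$ finite dimensional. A prime noetherian ring with a minimal right ideal is simple artinian, so $R$ would be finite dimensional. Thus Theorem \ref{thm:linear} applies.
\end{proof}

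\end{section}

\begin{section}{Quantum symmetric algebras}\label{sec:quantum}

Put $A=\Sq$, a noetherian domain of Gelfand--Kirillov dimension $n$, and let $D$ be its division ring of fractions. The Goldie quotient ring of $A\rtimes G$ is $D\rtimes G$. The ring $A^G$ is noetherian with division ring of fractions $D^G$, and $A$ is a finite $A^G$-module \cite{Mo}.

\begin{lemma}\label{lem:prime}
If $G$ acts faithfully, then $A\rtimes G$ is prime. If in addition ${\bf q}$ is nondegenerate, then $D\rtimes G$ has center $\CC$.
\end{lemma}

\begin{proof}
By the Koszul resolution, the graded trace of $g\in G$ on $A$ is the reciprocal of a polynomial $1-\tr(g|_V)x+\cdots$ of degree $n$; compare \cite{JZ}. It has a pole of order $n$ at $x=1$ only if that polynomial is $(1-x)^n$, which forces $g=1$. Averaging over $G$, we see that the ratio of Hilbert series $H_A(x)/H_{A^G}(x)$ tends to $|G|$ as $x\to1^-$. The torsion free $A^G$-module $A$ embeds in a graded free module of rank $\rho=[D:D^G]$. Hence $\rho\geq|G|$.

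By the density theorem, $D\rtimes G$ maps onto $\End_{D^G}(D)$. These rings have left dimensions $|G|$ and $\rho$ over $D$, so the map is bijective. Thus $D\rtimes G$ is simple and $A\rtimes G$ is prime.

If ${\bf q}$ is nondegenerate, then the quantum torus obtained by inverting the $v_i$ is simple with center $\CC$ \cite{MP}. So $D$ has center $\CC$. Suppose that $\sum a_gg$ is central in $D\rtimes G$ and that $a_g\neq0$. Then $g$ acts on $D$ as conjugation by $a_g^{-1}$, and $a_g^{|G|}\in\CC$. Since $D$ is a division ring, $a_g\in\CC$, and therefore $g=1$.
\end{proof}

\begin{theorem}\label{thm:all}
Let ${\bf q}$ and $G$ be arbitrary. For every formal deformation of $\Sq\rtimes G$ and every $N$, there is a deformation over $\CC[t]$ with the same $\mu_1,\ldots,\mu_N$. In particular, a Hochschild 2-cocycle lifts over $\CC[t]$ if and only if it lifts formally.
\end{theorem}

\begin{proof}
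Let $K$ be the kernel of the action. The central idempotent $|K|^{-1}\sum_{k\in K}k$ cuts out the direct factor $A\rtimes(G/K)$, which is prime by Lemma \ref{lem:prime}. If $n\geq2$, apply Theorem \ref{thm:approx}. If $n=1$, then $\HH^2(A\rtimes G)=0$, so each formal deformation is equivalent to the trivial one. It therefore has a polynomial form, and Lemma \ref{lem:basis} applies.
\end{proof}

\begin{theorem}\label{thm:generic}
Assume that ${\bf q}$ is nondegenerate and that $G$ acts faithfully. Then every formal deformation of $\Sq\rtimes G$ is equivalent to a linear one. A class in $\HH^2(\Sq\rtimes G)$ lifts to a deformation if and only if it contains a cocycle that is itself an associative product.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{lem:prime} and Corollary \ref{cor:goldie}. An equivalence changes $\mu_1$ by a coboundary. The product $ab+\mu(a\ot b)t$ is associative exactly when $\mu$ is a cocycle and is associative. This gives the second statement.
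\end{proof}

\begin{example}
Let $n=2$ and $G=1$, and suppose that $q=q_{21}$ is not a root of unity. Replacing $q$ by $qe^t$ gives the formal deformation
$$
 v_1^av_2^b*v_1^cv_2^d=q^{bc}e^{bct}\,v_1^{a+c}v_2^{b+d},
$$
in which every $\mu_i$ is nonzero. By Theorem \ref{thm:generic} it is equivalent to a linear deformation. So is each quantum Drinfeld Hecke algebra over $\CC[t]$ with ${\bf q}$ nondegenerate and $G$ faithful.
\end{example}

\end{section}

\begin{section}{Symmetric algebras and star products}\label{sec:comm}

We now take ${\bf q}={\bf 1}$ and $G=1$. Kontsevich \cite{K1} attached a formal deformation of $S(V)$ to each formal Poisson bivector $t\pi_1+t^2\pi_2+\cdots$, and showed that all formal deformations arise in this way up to equivalence. In his formula $\mu_j$ is a bidifferential operator of total order at most $2j$.

\begin{theorem}\label{thm:star}
Every Poisson bracket on $S(V)$ has a bidifferential star product in which $a*b$ is a polynomial in $t$ for all $a,b\in S(V)$. If a deformation of $S(V)$ has $\mu_i=0$ for all large $i$, then it is commutative.
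\end{theorem}

\begin{proof}
We may assume that the bracket is nonzero. Its Kontsevich product is not PI, by Lemma \ref{lem:comm}, so it has a polynomial form by Theorem \ref{thm:nonPI}. The algebra $\mathcal D$ of differential operators acts irreducibly on $S(V)$ with commutant $\CC$. It is therefore dense. Lemma \ref{lem:basis} gives an equivalence, by differential operators, with a deformation over $\CC[t]$ that has the same $\mu_1$. The new product is again bidifferential.

For the second statement, consider the standard polynomial
$$
 s_k(a_1,\ldots,a_k)=\sum_{\sigma\in S_k}\sgn(\sigma)\,a_{\sigma(1)}*\cdots*a_{\sigma(k)} .
$$
For a Kontsevich product, its coefficient of $t^j$ is an alternating polydifferential operator of total order at most $2j$. Each term of such an operator involves $k$ distinct multi-indices in $n$ variables. Let $\omega(k)$ be the least total length of $k$ distinct multi-indices, so that $\omega(k)/k\to\infty$. Then the coefficient of $t^j$ in $s_k$ vanishes identically for $2j<\omega(k)$. This property is invariant under equivalence, so it holds for every formal deformation of $S(V)$.

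If $\mu_i=0$ for $i>d$, then the values of $s_k$ on $S(V)$ have degree at most $d(k-1)$ in $t$. So $s_k$ is an identity for large $k$, and the deformation is commutative by Lemma \ref{lem:comm}.
\end{proof}

The proof of the first statement applies to the coordinate ring of any smooth connected affine Poisson variety, using the formal quantization of \cite{Y}. The second statement shows that Theorem \ref{thm:generic} fails without a hypothesis on ${\bf q}$. We do not know exactly which degenerate ${\bf q}$ satisfy its conclusion.

\end{section}

\end{document}
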